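\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ic}{\mathbf{j}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pq}{\mathrm{pq}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{Beyond Convex Energy Functions: Hardness Results and Algorithms for Lossy Power Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Power system operation relies on the expectation that the power flow equations have one solution with nearly nominal voltages and small phase differences, and that it is easy to find. For lossless networks, convexity of the energy function supports this expectation. We show that it can fail under arbitrarily small losses. For every fixed rational $R/X\in(0,1/2]$, common to all lines, solving the equations is strongly NP-hard, even when the solution sought is stable and arbitrarily close to the flat voltage profile. There can be exponentially many such solutions, all deep inside the lossless convexity domain. This needs three ingredients together: losses, voltage-controlled buses and constant-power buses. Without the last, we give a polynomial-time Newton method for arbitrary topologies and $R/X$ ratios, under the usual stability limits on phase differences. With all three, we determine the tolerable losses up to a constant factor. The threshold for $R/X$ is the square root of the spectral gap of the network.
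\end{abstract}

\section{Introduction}

Grids with much renewable generation move through a wide range of operating points, so a good initial guess for the power flow (PF) equations is not always available. This has created a demand for solvers with guarantees. The equations can have many solutions, but the extra ones are usually associated with low voltages, large phase differences or loop flows. The working assumption is that the normal operating point is unique and easy to compute.

Dvijotham, Low and Chertkov \cite{DLC} made this precise for lossless networks. They found an explicit convex domain $\C$ on which the energy function is convex, so that a convex program finds the solution inside $\C$ or shows that there is none. They obtained the same result for lossy networks with a common $R/X$ ratio and no voltage-controlled (PV) buses. They left the general lossy case open, and suggested that nearly constant ratios could be reached by continuity. Later guarantees for lossy meshed networks use a certificate computed for the given network \cite{DLCmono}, or assume fixed voltage magnitudes and small dissipation \cite{DJB}.

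We determine how far the lossless theory extends.
\begin{itemize}
\item \emph{It does not survive any fixed level of losses.} With a common, arbitrarily small $R/X>0$, the PF problem is NP-hard in $\C$, and even in an arbitrarily small neighborhood of the flat profile (Theorem~\ref{thm:hard}). Earlier hardness proofs for AC feasibility \cite{LGV,BV} rely on adjustable generation and binding line limits. Here the system is square and no limit binds.
\item \emph{Without constant-power (PQ) buses, no energy function is needed.} A Newton method solves the lossy equations in polynomial time for any topology and any $R/X$ ratios (Theorem~\ref{thm:newton}).
\item \emph{The tolerable losses are set by the spectral gap $\lambda$.} The full problem is easy when $R/X\le c\sqrt\lambda$, and NP-hard when $R/X$ may be as large as $C\sqrt\lambda$ (Corollary~\ref{cor:sharp}).
\end{itemize}

Section~\ref{sec:model} describes the model and Section~\ref{sec:results} presents the results. Section~\ref{sec:related} discusses related work, Section~\ref{sec:illus} illustrates the mechanism, and Section~\ref{sec:concl} concludes. The two main proofs are in the Appendix.

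\section{Modeling Power Systems}\label{sec:model}

We use the model of \cite{DLC}, with constant injections and no shunts, transformers or phase shifters, and add line resistances.

\subsection{Notation}

The network is a connected simple graph with buses $0,\dots,n$ and lines $\E$. We write $i\sim j$ for neighbors and $\ic=\sqrt{-1}$. Line $ij$ has admittance $B_{ij}(\kappa_{ij}-\ic)$. We call $B_{ij}>0$ its susceptance and $\kappa_{ij}=R_{ij}/X_{ij}\ge0$ its ratio. Let $B_i=\sum_{j\sim i}B_{ij}$.

Bus $i$ has voltage $U_i=V_ie^{\ic\theta_i}$ with $V_i=e^{\rho_i}$. Phases are real numbers. For any bus variable, a double subscript denotes a difference, as in $\theta_{ij}=\theta_i-\theta_j$. Bus $0$ is the slack bus, with $\rho_0=\theta_0=0$. At a PV bus, $P_i$ is given and $V_i=1$. At a PQ bus, $P_i$ and $Q_i$ are given. The set of PQ buses is $\pq$.

A Z-matrix has nonpositive off-diagonal entries. It is a nonsingular M-matrix if it has a nonnegative inverse or, equivalently, if it maps some positive vector to a positive vector \cite{BP}. A \emph{grounded Laplacian} is a matrix of the form $(Ju)_i=\sum_ja_{ij}(u_i-u_j)$, where $u_0=0$, $a_{ij}\ge0$, and every index can reach $0$ along positive weights. It need not be symmetric, and it is a nonsingular M-matrix.

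\subsection{Background}

\subsubsection{Power Flow Equations}
The power entering line $ij$ at bus $i$ is $B_{ij}(\kappa_{ij}+\ic)U_i\overline{(U_i-U_j)}$. Put $p_{ij}=V_iV_j\sin\theta_{ij}$ and $q_{ij}=V_i^2-V_iV_j\cos\theta_{ij}$. The PF equations are
\begin{equation}\label{eq:pf}
P_i=\sum_{j\sim i}B_{ij}(p_{ij}+\kappa_{ij}q_{ij})\quad(i\ne0),\qquad
Q_i=\sum_{j\sim i}B_{ij}(q_{ij}-\kappa_{ij}p_{ij})\quad(i\in\pq).
\end{equation}

\begin{definition}
A state is \emph{$\eps$-flat} if $|\rho_i|,|\theta_i|\le\eps$ at every bus. It lies in the \emph{operating region} $\Omega$ if all $V_i\in[0.9,1.1]$ and $|\theta_{ij}|\le\pi/6$ on every line. It is \emph{admissible} if all $V_i\ge1/3$ and $\cos\theta_{ij}\ge0$ on every line.
\end{definition}

Admissibility is a very weak requirement. In particular, it allows loop flows.

\begin{definition}
A solution is \emph{stable} if the PQ block of its Jacobian is nonsingular and the Schur complement $\mathcal J$ on the PV phases is a nonsingular M-matrix.
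\end{definition}

In that case $-\Delta\mathcal J$ is Hurwitz for every positive diagonal $\Delta$ \cite{BP}. So the solution is exponentially stable for the overdamped swing dynamics, whatever the damping coefficients.

\subsubsection{Energy Functions}
When all $\kappa_{ij}=0$, the solutions of \eqref{eq:pf} are the stationary points of
\[
E(\rho,\theta)=\frac12\sum_{ij\in\E}B_{ij}|U_i-U_j|^2-\sum_{i\ne0}P_i\theta_i-\sum_{i\in\pq}Q_i\rho_i .
\]
The domain $\C$ of \cite{DLC} is given by $|\theta_{ij}|\le\pi/2$ on all lines and $L\succeq0$. Here $L$ is indexed by $\pq$, with
\[
L_{ii}=2B_i-\sum_{j\sim i}\frac{B_{ij}V_j}{V_i\cos\theta_{ij}},\qquad L_{ij}=-\frac{B_{ij}}{\cos\theta_{ij}}\quad(i\sim j),
\]
and all other entries zero. It is proved in \cite{DLC} that $\C$ is convex and that $E$ is convex on it.

For a perturbation $z=(r,\phi)$ of $(\rho,\theta)$, with $\phi_0=0$ and $r_i=0$ outside $\pq$, let
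\[
\|z\|^2=\sum_{ij\in\E}B_{ij}\phi_{ij}^2+\sum_{i\in\pq}B_ir_i^2 .
\]
The network has \emph{convexity margin} $\mu>0$ if $z^T\nabla^2E\,z\ge\mu\|z\|^2$ for all $z$, throughout $\Omega$. Its \emph{spectral gap} is
\[
\lambda=\min_{\phi\ne0,\ \phi_0=0}\ \frac{\sum_{ij\in\E}B_{ij}\phi_{ij}^2}{\sum_iB_i\phi_i^2}\in(0,1].
\]

\section{Losses and Convexity}\label{sec:results}

\subsection{Why are Losses Different?}

Resistance changes each term of \eqref{eq:pf} only slightly, but its effects multiply along paths. A long path of lossy lines can amplify a small change in power by any desired factor. A path of PQ buses can reverse the sign of a perturbation, although it attenuates it heavily. Combining the two gives a subnetwork that draws less power as its terminal phase advances. Such subnetworks can store and test bits.

\subsection{Hardness Near the Flat Profile}

By a \emph{formula} we mean a list of clauses, each a set of three Boolean variables, with every variable in at most three clauses. An assignment satisfies it if each clause has exactly one true variable. Satisfiability is NP-complete, since it includes exact cover by $3$-sets with every element in exactly three sets \cite{Gonzalez}.

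\begin{theorem}\label{thm:hard}
Fix $0<\eps\le1/20$ and a rational $\kappa\in(0,1/2]$. From a formula with $k$ variables one can construct, in polynomial time, a network in which every line has ratio $\kappa$, with the following properties. The constant $C_\eps$ depends only on $\eps$.
\begin{itemize}
\item[(a)] There are at most $C_\eps k/\kappa$ buses, and all but the slack have degree at most $C_\eps$. All susceptances and injections come from a finite set of rationals that depends only on $\kappa$ and $\eps$.
\item[(b)] We have $\Omega\subset\mathrm{Int}(\C)$, and every point of $\C$ is admissible. The network has convexity margin $1/4$, and $\kappa\le C_\eps\sqrt\lambda$.
\item[(c)] Each satisfying assignment gives a different $\eps$-flat stable solution of \eqref{eq:pf}.
\item[(d)] If the formula is unsatisfiable, then \eqref{eq:pf} has no admissible solution.
\end{itemize}
Hence it is strongly NP-hard to decide whether \eqref{eq:pf} has a solution in $\C$, a solution in $\Omega$, or an $\eps$-flat stable solution.
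\end{theorem}
\begin{proof}
See Appendix sections \ref{app:hard} and \ref{app:port}.
\end{proof}

\begin{remark}{\it No convex energy function exists.}
A formula without clauses gives a network with $O(k)$ buses and at least $2^k$ isolated, stable, $\eps$-flat solutions. The stationary points of a convex function on a convex domain form a connected set. So no convex function, in any coordinates covering the $\eps$-flat states, has the PF solutions as its stationary points. This conclusion needs no complexity assumption.
\end{remark}

\begin{remark}{\it The role of resistance.}
If the conductances of these networks are set to zero, then by (b) the problem becomes strongly convex on all of $\Omega$.
\end{remark}

\subsection{Solving Power Flow Equations Without an Energy Function}

Now suppose that there are no PQ buses. Let $\psi_{ij}=\arctan\kappa_{ij}$, and let $Y_{ij}$ be the magnitude of the line admittance. The power entering a line increases with the local phase at both ends exactly when $|\theta_{ij}|<\pi/2-\psi_{ij}$. We therefore take phase limits $\gamma_{ij}<\pi/2-\psi_{ij}$ and put
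\[
K=\max_{ij\in\E}\ \sec(\gamma_{ij}+\psi_{ij}),\qquad W=\frac{\max Y_{ij}}{\min Y_{ij}} .
\]
Let $D$ be the largest graph distance from the slack bus.

\begin{theorem}\label{thm:newton}
Without PQ buses, \eqref{eq:pf} has at most one solution with all $|\theta_{ij}|\le\gamma_{ij}$. For $0<\delta<1/4$, there is an algorithm that starts at $\theta=0$ and takes
\[
O\big(KD\log(2nKW)+\log\log(1/\delta)\big)
\]
Newton steps, with one of two outcomes. Either it certifies that no such solution exists, or it approximates a vector $\theta^\dagger$ to within $\delta$ in the maximum norm. In the second case the solution exists if and only if $\theta^\dagger$ obeys the limits, and it then equals $\theta^\dagger$.
\end{theorem}
\begin{proof}
See Appendix section \ref{app:newton}.
\end{proof}

The Jacobian may be exponentially ill-conditioned, even with identical lines. The proof avoids condition numbers through a form of self-concordance in the maximum norm (Lemma~\ref{lem:newton}).

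\begin{remark}{\it Any two ingredients are tractable.}
For a common ratio, \cite{DLC} covers networks without losses and networks without PV buses. Theorem~\ref{thm:newton} covers networks without PQ buses. Theorem~\ref{thm:hard} shows that the three ingredients cannot be combined.
\end{remark}

\begin{remark}{\it Transfer conductances.}
The proof uses only that each line draws $Y_{ij}\sin(\theta_{ij}-\psi_{ij})$ plus a constant, with $\sec(\gamma_{ij}+|\psi_{ij}|)\le K$ and $\gamma_{ij}+|\psi_{ij}|<\pi/2$. Under these conditions it also covers the classical Kron-reduced multimachine model.
\end{remark}

\subsection{How Much Loss Can Be Tolerated?}

\begin{theorem}\label{thm:small}
Suppose that a network has convexity margin $\mu$ and that $\kappa_{ij}\le\mu\sqrt\lambda/12$ on every line. Then \eqref{eq:pf} has at most one solution in $\Omega$. More precisely, there is a point $x^*\in\Omega$ that equals any such solution, and that is a solution whenever it lies in $\mathrm{Int}(\Omega)$. It can be computed to relative accuracy $\delta$ by $O(\mu^{-2}\log(1/\delta))$ convex quadratic programs.
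\end{theorem}
\begin{proof}
Write the mismatch in \eqref{eq:pf} as $\nabla E+N$, where $N$ collects the terms containing $\kappa_{ij}$. For $z=(r,\phi)$ let $n_{ij}^2=r_i^2+r_j^2+\phi_{ij}^2$, so that $\sum_\E B_{ij}n_{ij}^2=\|z\|^2$. The derivatives along $z$ are
\begin{align*}
\dot p_{ij}&=V_iV_j\big[(r_i+r_j)\sin\theta_{ij}+\phi_{ij}\cos\theta_{ij}\big],\\
\dot q_{ij}&=2V_i^2r_i-V_iV_j\big[(r_i+r_j)\cos\theta_{ij}-\phi_{ij}\sin\theta_{ij}\big].
\end{align*}
On $\Omega$ they satisfy $|\dot p_{ij}|\le1.4\,n_{ij}$ and $|\dot q_{ij}|\le2.8\,n_{ij}$. For $z'=(r',\phi')$ and $\kappa=\max\kappa_{ij}$, the Cauchy--Schwarz inequality gives
\begin{align*}
|z'^T(\nabla N)z|&=\Big|\sum_{ij\in\E}\kappa_{ij}B_{ij}\big(\phi'_i\dot q_{ij}+\phi'_j\dot q_{ji}-r'_{ij}\dot p_{ij}\big)\Big|\\
&\le\kappa\sqrt2\Big(\frac{2.8}{\sqrt\lambda}+1.4\Big)\|z\|\|z'\|\le\frac\mu2\|z\|\|z'\| .
\end{align*}
The Hessian of $E$ is bounded on $\Omega$ by an absolute constant in this norm, as \eqref{eq:hess} below shows. So the mismatch is $(\mu/2)$-strongly monotone and $O(1)$-Lipschitz on the polytope $\Omega$.

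The associated variational inequality therefore has a unique solution $x^*$, and the projection method converges to it at rate $1-c\mu^2$ \cite{FP}. Each projection is a convex quadratic program. Any zero of the mismatch solves the inequality, and an interior solution of the inequality is a zero.
\end{proof}

Theorems \ref{thm:hard} and \ref{thm:small} match up to a constant factor.

\begin{corollary}\label{cor:sharp}
Fix $0<\eps\le1/20$. Among networks with convexity margin $1/4$, consider the problem of distinguishing those with an $\eps$-flat solution from those with no solution in $\Omega$. It is solvable in polynomial time when $\max\kappa_{ij}\le\sqrt\lambda/48$. It is NP-hard when $\max\kappa_{ij}\le C_\eps\sqrt\lambda$, even for an arbitrarily small common ratio.
\end{corollary}

\section{Related Work}\label{sec:related}

\subsection{Energy Functions and Monotone Operators}
Chiang \cite{Chiang} showed that the lossy swing dynamics admit no general global energy function. Theorem~\ref{thm:hard} gives an obstruction that is static and lies next to the flat profile. The use of monotone variational inequalities for power flow comes from \cite{DLCmono}, where a domain is computed for each network by semidefinite programming. Theorem~\ref{thm:small} is a short application of that idea. Its interest lies in the matching lower bound.

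\subsection{Hardness and Multiple Solutions}
Lehmann, Grastien and Van Hentenryck \cite{LGV} proved weak NP-hardness of AC feasibility on trees. Bienstock and Verma \cite{BV} proved strong NP-hardness on lossless meshed networks. Both constructions choose generator outputs subject to binding limits. As in \cite{BV}, we reduce from one-in-three satisfiability and obtain a two-state element from the mismatch between parallel paths. The classical example of several stable solutions, due to Korsak \cite{Korsak}, uses loop flows. We know of no earlier hardness result or multistable example near the flat profile and inside $\C$.

\subsection{Lossy Networks with Fixed Voltage Magnitudes}
Uniqueness in Theorem~\ref{thm:newton} is a maximum principle, in line with \cite{Rheinboldt,Park}. The new part is the running time. Delabays, Jafarpour and Bullo \cite{DJB}, working with a distributed slack, give a convergent iteration on meshed networks when dissipation is small, and conjecture that this restriction is very conservative. With a slack bus, Theorem~\ref{thm:newton} needs no such restriction.

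Our smoothness condition is the quasi-self-concordance of Bach \cite{Bach}. It was used with the maximum norm in \cite{CMTV}. Both works need a convex potential, which we replace by the carr\'e du champ identity for Markov chains. Our homotopy is a nonlinear version of conductance stepping from circuit simulation.

\section{Numerical Illustrations}\label{sec:illus}

The two effects behind Theorem~\ref{thm:hard} can be checked by hand.

\subsection{Amplification by Losses}
Consider a line between PV buses, operating at phase difference $\alpha$. A small extra power sent into it arrives multiplied by $(1-\kappa\tan\alpha)/(1+\kappa\tan\alpha)$. Three lines in series at $\alpha,\alpha,-2\alpha$ have no net phase difference, but their factors do not cancel.

For $\kappa=1/2$ and $\tan\alpha=1/4$, the product is $(7/9)^2(19/11)\approx1.045$, so $48$ lines double the signal. For $\kappa=0.1$ and $\alpha=0.02$, doubling takes about $650{,}000$ lines. The constant $C_\eps$ is thus very large.

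\subsection{Sign Reversal by PQ Buses}
A PQ bus responds to a voltage perturbation $y$ through both $y$ and $\bar y$. If its voltage differs by $5\%$ from that of a supporting generator, it can turn a chosen perturbation by about $3^\circ$. Roughly sixty such buses in a row reverse its sign.

\section{Conclusions and Path Forward}\label{sec:Conclusions}

Small losses, nearly nominal voltages, small phases and a strongly convex lossless energy function do not together imply that the operating point is unique or easy to compute. Any guarantee for lossy networks must use further information. Two conditions that suffice are the absence of PQ buses and a bound on $R/X$ in terms of the spectral gap.

The hardness result concerns the worst case, and its networks are far larger than real grids. We have not determined the smallest multistable example or the best constant in Corollary~\ref{cor:sharp}. Our construction uses long paths of PQ buses, which suggests that Theorem~\ref{thm:newton} may extend to networks whose PQ buses form small clusters.

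\begin{thebibliography}{99}
\bibitem{DLC} K. Dvijotham, S. Low and M. Chertkov, ``Convexity of energy-like functions: Theoretical results and applications to power system operations,'' arXiv:1501.04052, 2015.
\bibitem{DLCmono} K. Dvijotham, S. Low and M. Chertkov, ``Solving the power flow equations: A monotone operator approach,'' arXiv:1506.08472, 2015.
\bibitem{DJB} R. Delabays, S. Jafarpour and F. Bullo, ``Multistability and anomalies in oscillator models of lossy power grids,'' \emph{Nature Commun.}, vol. 13, 2022.
\bibitem{LGV} K. Lehmann, A. Grastien and P. Van Hentenryck, ``AC-feasibility on tree networks is NP-hard,'' \emph{IEEE Trans. Power Syst.}, vol. 31, 2016.
\bibitem{BV} D. Bienstock and A. Verma, ``Strong NP-hardness of AC power flows feasibility,'' \emph{Oper. Res. Lett.}, vol. 47, 2019.
\bibitem{BP} A. Berman and R. Plemmons, \emph{Nonnegative Matrices in the Mathematical Sciences}, SIAM, 1994, ch. 6.
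\bibitem{Gonzalez} T. Gonzalez, ``Clustering to minimize the maximum intercluster distance,'' \emph{Theoret. Comput. Sci.}, vol. 38, 1985.
\bibitem{FP} F. Facchinei and J.-S. Pang, \emph{Finite-Dimensional Variational Inequalities and Complementarity Problems}, Springer, 2003, ch. 12.
\bibitem{Chiang} H.-D. Chiang, ``Study of the existence of energy functions for power systems with losses,'' \emph{IEEE Trans. Circuits Syst.}, vol. 36, 1989.
\bibitem{Korsak} A. Korsak, ``On the question of uniqueness of stable load-flow solutions,'' \emph{IEEE Trans. Power App. Syst.}, vol. 91, 1972.
\bibitem{Rheinboldt} W. Rheinboldt, ``On M-functions and their application to nonlinear Gauss--Seidel iterations and to network flows,'' \emph{J. Math. Anal. Appl.}, vol. 32, 1970.
\bibitem{Park} S. Park, R. Zhang, J. Lavaei and R. Baldick, ``Uniqueness of power flow solutions using monotonicity and network topology,'' \emph{IEEE Trans. Control Netw. Syst.}, vol. 8, 2021.
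\bibitem{Bach} F. Bach, ``Self-concordant analysis for logistic regression,'' \emph{Electron. J. Stat.}, vol. 4, 2010.
\bibitem{CMTV} M. Cohen, A. Madry, D. Tsipras and A. Vladu, ``Matrix scaling and balancing via box constrained Newton's method and interior point methods,'' in \emph{Proc. FOCS}, 2017.
\end{thebibliography}

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:hard}}\label{app:hard}

Put $f(\beta)=\sin\beta+\kappa(1-\cos\beta)$. A line between buses of unit voltage draws active power $B_{ij}f(\theta_{ij})$ from bus $i$. On $[-\pi/2,\pi/2]$, the function $f$ first decreases from $f(-\pi/2)\le-1/2$ and then increases. Evaluating at $\pm0.3$ gives the following fact.
\begin{itemize}
\item[(F)] For $|y|\le1/4$, the equation $f(\beta)=y$ has exactly one root in $[-\pi/2,\pi/2]$. The root lies in $[-0.3,0.3]$, and $f'\ge0.8$ on that interval.
\end{itemize}

A \emph{one-port} is a subnetwork attached to the rest of the network only at the slack bus and at one PV bus $g$, its port. We count the injection $P_g$ as part of its data. A \emph{regular state at $\theta$} is a solution of its internal PF equations with $\theta_g=\theta$, in which PQ voltages are at least $1/3$ and $\cos\theta_{ij}\ge0$ on lines joining PV buses. The \emph{characteristic} $H(\theta)$ is the active power flowing from $g$ into the one-port, minus $P_g$.

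\begin{lemma}\label{lem:port}
Let $\eps,\delta>0$ and $h(\theta)=h_1\sin\theta+h_2\cos\theta+h_3$. Assume that the coefficients are continuous in $\kappa\in[0,1/2]$ and that $(h_1,h_2)$ never vanishes. For each rational $\kappa\in(0,1/2]$ there is a one-port, with rational data and common ratio $\kappa$, such that:
\begin{itemize}
\item[(i)] For every $\theta$ it has exactly one regular state, with phases taken modulo $2\pi$. This state is smooth in $\theta$ and has $|\rho_i|,|\theta_i-\theta|\le\eps/2$ at internal buses. Moreover $|H-h|+|H'-h'|\le\delta$ everywhere.
\item[(ii)] At that state the PQ block of the Jacobian is nonsingular. Eliminating it leaves a Z-matrix on $g$ and the internal PV buses, whose internal block is a nonsingular M-matrix.
\item[(iii)] Each PQ bus has one line to $g$ and two other lines. The susceptance of each of those two is $t$ times that of the first, with $t\le1/100$.
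\item[(iv)] The number of buses and all susceptances are $O(1/\kappa)$. Degrees are $O(1)$, and every bus is joined to the slack by a path with $\sum1/B_{ij}=O(1)$. These constants do not depend on $\kappa$.
\end{itemize}
\end{lemma}

The lemma is proved in the next subsection. In this subsection all $O(\cdot)$ constants are absolute, and $\sigma>0$ is a small rational that depends only on $\eps$. We apply the lemma with $\delta=\sigma^6$.

\emph{Construction.} Let $b=16/(1+\kappa^2)$. For each variable $i$, take a PV bus with phase $x_i$. Join it to the slack by two lines in series, each of susceptance $b$, through a PV \emph{midpoint} with zero injection. Attach to the variable bus a one-port for
\[
h_0(x)=-\tfrac b2f(x)-14\sigma(1-\cos x)+12\sigma^2\sin x .
\]
For each clause and each sign $\pm$, take a PV \emph{test bus} with phase $w$. Join it to the three variable buses of the clause by lines of susceptance $\sigma^4$. Attach to it a one-port for $\sigma^4h_\pm$, where
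\[
h_\pm(w)=\pm\tfrac2\sigma(1-\cos w)-3\sin w+\sigma\big(4\mp\tfrac12\big).
\]
Only three different one-ports occur. So the construction takes polynomial time, and (a) follows from (iv).

\emph{The variable equation.} Let $m$ be the phase of a midpoint, and put $a=x-m$ and $q=2-\cos a-\cos m$. The midpoint equation is $f(-a)+f(m)=0$, that is, $\sin m=\sin a-\kappa q$. Expanding $f(a+m)$ and substituting for $\sin m$ gives
\[
2f(a)-f(x)=(1+\kappa^2)\,q\sin a .
\]
A variable bus has at most six lines to test buses. Its balance equation is therefore
\begin{equation}\label{eq:var}
8q\sin a-14\sigma(1-\cos x)+12\sigma^2\sin x=O(\sigma^4),
\end{equation}
where the error term also has first derivatives $O(\sigma^4)$. Near the origin, the midpoint equation defines an analytic function $m=x/2+O(x^2)$, and then $8q\sin a=x^3+O(x^4)$.

\emph{The test equation.} After division by $\sigma^4$, the balance at a test bus of clause $c$ is
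\begin{equation}\label{eq:test}
\sum_{i\in c}f(w-x_i)+h_\pm(w)=O(\sigma^2),
\end{equation}
again with the same bound on the derivative of the error.

Put $x_i=\sigma\xi_i$ and $w=\sigma\omega$. Divide \eqref{eq:var} by $\sigma^3$ and \eqref{eq:test} by $\sigma$, and call the resulting system $\Phi(\xi,\omega)=0$. On any fixed ball of the maximum norm, each component of $\Phi$ is within $O(\sigma)$, in $C^1$, of the corresponding component of
\begin{equation}\label{eq:limit}
\Phi^0_i=\xi_i(\xi_i-3)(\xi_i-4),\qquad
\Phi^0_{c,\pm}=\pm\big(\omega_{c,\pm}^2-\tfrac12\big)+4-\sum_{i\in c}\xi_i .
\end{equation}
Each component involves at most seven unknowns, so this estimate does not depend on the size of the formula.

\emph{Proof of (d).} In an admissible solution every one-port is in its regular state, and we may take $|a|,|m|\le\pi/2$. Since $q\ge1-\cos a$, equation \eqref{eq:var} forces $a=O(\sigma^{1/3})$. By (F), also $m=O(\sigma^{1/3})$. The local expansion now applies, and \eqref{eq:var} gives $|x|^3=O(\sigma x^2+\sigma^2|x|+\sigma^4)$. Hence $x=O(\sigma)$.

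Equation \eqref{eq:test} then reads $(3\kappa\pm2/\sigma)(1-\cos w)=O(\sigma)$. So $w=O(\sigma)$ modulo $2\pi$, and \eqref{eq:limit} applies.

It follows that each $\xi_i$ is within $O(\sigma)$ of $0$, $3$ or $4$. The two tests of a clause give
\[
3.5-O(\sigma)\le\sum_{i\in c}\xi_i\le4.5+O(\sigma).
\]
Three numbers from $\{0,3,4\}$ have a sum strictly between $3$ and $6$ only if they are $4,0,0$. Declaring $i$ true when $\xi_i$ is near $4$ therefore satisfies the formula.

\emph{Proof of (c).} Given a satisfying assignment, define $y^*$ by $\xi_i=4$ for true variables, $\xi_i=0$ for false ones, and $\omega_{c,\pm}=\pm1/\sqrt2$. Then $\Phi^0(y^*)=0$. The matrix $J_0=\nabla\Phi^0(y^*)$ is triangular. A variable row has the single entry $4$ or $12$. A test row has diagonal entry $\sqrt2$ and three entries $-1$. Hence $\|J_0^{-1}\|_\infty\le2$.

For small $\sigma$ we have $\|\nabla\Phi-J_0\|_\infty\le1/4$ on a ball of small absolute radius about $y^*$. Also $\Phi(y^*)=O(\sigma)$. So $y\mapsto y-J_0^{-1}\Phi(y)$ is a contraction of that ball, and $\Phi$ has a zero within $O(\sigma)$ of $y^*$. Different assignments give different zeros. By (i), the resulting PF solution is $\eps$-flat once $5\sigma\le\eps/2$.

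By (ii) and (F), its reduced Jacobian $\mathcal J$ is a Z-matrix, and the block on the PV buses other than ports is a nonsingular M-matrix. The Schur complement $S$ on the ports is therefore a Z-matrix. It equals $\nabla\Phi$ up to positive row scalings.

Take the vector equal to $1$ on variable buses and $3$ on test buses. Its image under $J_0$ has all entries at least $3\sqrt2-3>0$, so its image under $S$ is positive for small $\sigma$. Thus $S^{-1}\ge0$. The block inversion formula now gives $\mathcal J^{-1}\ge0$, so the solution is stable.

\emph{Proof of (b).} Consider a PQ bus $i$, in units where its line to the port has susceptance $1$. Then $B_i=1+2t$. In $\C$, the inequality $L_{ii}\ge0$ gives $V_i\ge1/(2B_i)>1/3$, so every point of $\C$ is admissible. In $\Omega$,
\[
L_{ii}-\sum_{j\ne i}|L_{ij}|\ge2-\frac1{0.9\cos(\pi/6)}-\frac{2t(1+1.1/0.9)}{\cos(\pi/6)}>0 .
\]
Hence $\Omega\subset\mathrm{Int}(\C)$.

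For the margin, write $s=r_i+r_j$ on each line. Then
\begin{equation}\label{eq:hess}
z^T\nabla^2E\,z=\sum_{i\in\pq}2B_iV_i^2r_i^2+\sum_{ij\in\E}B_{ij}V_iV_j\big[(\phi_{ij}^2-s^2)\cos\theta_{ij}+2s\phi_{ij}\sin\theta_{ij}\big].
\end{equation}
On $\Omega$ the bracket is at least $0.36\phi_{ij}^2-1.37s^2$. So the coefficient of $B_{ij}\phi_{ij}^2$ is at least $0.81\cdot0.36>1/4$. On the weak lines we use $s^2\le2r_i^2+2r_j^2$. The coefficient of $r_i^2$ is then at least
\[
2V_i^2-1.37V_i-4t\cdot1.37\cdot1.21\ge0.32>B_i/4 .
\]

For the spectral gap, fix a one-port and let $\mathcal D$ be the sum of $B_{ij}\phi_{ij}^2$ over its lines. By (iv) and Cauchy--Schwarz, $\phi_i^2\le C\mathcal D$ at the port and at each internal bus, with $C$ depending only on $\eps$. The sum of $B_i$ over these buses is at most $C/\kappa^2$. At a midpoint, $B_i\phi_i^2$ is twice the term of its line to the slack. Summing over all one-ports and midpoints gives $1/\lambda\le C_\eps^2/\kappa^2$. \hfill$\square$

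\subsection{Proof of Lemma \ref{lem:port}}\label{app:port}

Rotate all phasors so that $U_g=1$. The slack then has phasor $u_0=e^{-\ic\theta}$. The one-port has two parts. A ladder of PQ buses, running from the slack to a PV bus $v$, produces a very weak copy of $h$. A path of PV buses from $v$ to $g$ amplifies it.

\emph{Step 1: The ladder.} Take PQ buses $1,\dots,N$ with phasors $u_k$, and let $v$ have phasor $u_{N+1}=e^{\ic\chi}$. Join each PQ bus to $g$ with susceptance $1$. Join consecutive buses in the list $0,1,\dots,N,v$ with susceptance $t\le1/100$. Give bus $k$ the complex injection $(\kappa+\ic)\bar s_k$, where $s_N=0$ and $s:=\max_k|s_k|\le1/100$. The PF equations at these buses are
\begin{equation}\label{eq:ladder}
(1+2t)u_k=1+t(u_{k-1}+u_{k+1})+s_k/\bar u_k .
\end{equation}
They do not involve $\kappa$.

Suppose that all $|u_k|\ge1/3$. Looking at an index that maximizes $|u_k-1|$ gives $|u_k-1|\le4t+3s$. The right side of \eqref{eq:ladder}, divided by $1+2t$, maps the polydisc $|u_k-1|\le1/2$ into itself with Lipschitz constant at most $2t+4s<1$. So there is exactly one solution with all $|u_k|\ge1/3$. Its Jacobian is nonsingular, and it is smooth in $(\theta,\chi,t)$. We keep $s$ and $t$ small enough for the bounds on $\rho_k$ and $\theta_k$ in (i).

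The active powers entering the ladder at $v$ and at $g$ are
\[
p(\theta,\chi)=t\re\big[(\kappa+\ic)(1-e^{\ic\chi}\bar u_N)\big],\qquad
\tilde p(\theta,\chi)=\sum_{k=1}^N\re\big[(\kappa+\ic)(1-\bar u_k)\big].
\]
Both $|p|$ and $|\partial_\chi p|$ are at most $1$.

Differentiate \eqref{eq:ladder} in $\theta$ and write $\partial_\theta u_k=t^ky_k$. This gives
\[
(1+2t)y_k+\frac{s_k}{\bar u_k^2}\,\bar y_k=y_{k-1}+t^2y_{k+1},\qquad y_0=-\ic e^{-\ic\theta},\quad y_{N+1}=0 .
\]
Let $d_k$ be the value of $s_k/\bar u_k^2$ at $t=0$, and let $T_k$ be the inverse of the real-linear map $y\mapsto y+d_k\bar y$. For fixed $N$ we obtain $y_N=T_N\cdots T_1y_0+O(t)$, uniformly in $\theta$. Each $T_k$ is self-adjoint for $\langle y,y'\rangle=\re(y\bar y')$. Hence
\begin{equation}\label{eq:signal}
\partial_\theta p(\theta,0)=t^{N+1}\big(\langle c,\sin\theta+\ic\cos\theta\rangle+O(t)\big),\qquad c=T_1\cdots T_N(\kappa+\ic).
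\end{equation}

We can steer $c$ in any direction. Given $y\ne0$ and a small angle $\vartheta$, take $d_k=-\ic e^{\ic\vartheta}(y/\bar y)\sin\vartheta$. Then
\[
e^{\ic\vartheta}y+d_k\,\overline{e^{\ic\vartheta}y}=y\cos\vartheta ,
\]
so $T_k$ turns $y$ by $\vartheta$. With enough buses, arbitrarily small $d_1,\dots,d_{N-1}$ make $c$ a positive multiple of $-h_2+\ic h_1$. For that vector, the inner product in \eqref{eq:signal} equals $h'(\theta)$.

The map $s_k\mapsto d_k$ has the identity as its derivative at $0$. So the chosen $d_k$ can be approximated arbitrarily well using $s_k$ with rational real and imaginary parts. Fix such $s_k$, and then a small rational $t$. By \eqref{eq:signal} there is a rational $\Lambda>0$ with
\begin{equation}\label{eq:approx}
|\Lambda\,\partial_\theta p(\theta,0)-h'(\theta)|<\delta/20\quad\text{for all }\theta .
\end{equation}

At $\chi=0$ we also have $\partial_\chi u_N=\ic t+O(t^2)$, and $\partial_\chi u_k=O(t^2)$ for $k<N$. This gives $\partial_\chi p=t+O(t^2)$ and $\partial_\chi\tilde p=-t+O(t^2)$, while $\partial_\theta p=O(t^2)$. So $t$ can be chosen to ensure also that
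\begin{equation}\label{eq:signs}
\partial_\chi p>0,\qquad\partial_\theta p-\partial_\chi p<0,\qquad\partial_\chi\tilde p<0\qquad\text{at }\chi=0,\text{ for all }\theta .
\end{equation}
Since $\chi=\theta_v-\theta_g$, these three quantities are the ladder's contributions to the $(v,v)$, $(v,g)$ and $(g,v)$ entries of the reduced Jacobian.

This step works for every $\kappa\in[0,1/2]$, and the strict inequalities \eqref{eq:approx} and \eqref{eq:signs} persist for nearby $\kappa$. By compactness, finitely many choices of $(N,s_k,t,\Lambda)$ cover the whole interval. All constants that depend on the ladder are thus uniform in $\kappa$.

\emph{Step 2: The amplifier.} Fix $0<\alpha\le\min(1/20,\eps/8)$ with rational sine and cosine. Take PV buses $v=v_0,v_1,\dots,v_\ell=g$, joined in a path by lines of susceptance $1$. Here $\ell$ is a multiple of $3$. Let the nominal phase differences $\alpha_1,\dots,\alpha_\ell$ repeat the pattern $\alpha,\alpha,-2\alpha$. Give $v_0$ the injection $f(\alpha_1)$, and for $0<m<\ell$ give $v_m$ the injection $f(-\alpha_m)+f(\alpha_{m+1})$.

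Let $\beta_m\in[-\pi/2,\pi/2]$ be the actual phase difference from $v_{m-1}$ to $v_m$, and put $e_m=f(\beta_m)-f(\alpha_m)$. The balance at $v_m$ is
\[
e_{m+1}=f(-\alpha_m)-f(-\beta_m).
\]
We use the same formula to define $e_{\ell+1}$. By (F), if $|e_m|\le1/8$ then $e_m$ determines $\beta_m$, and so $e_{m+1}=G_m(e_m)$. Here $G_m(0)=0$, the function $\log G_m'$ has an absolute Lipschitz constant, and
\[
G_m'(0)=\frac{1-\kappa\tan\alpha_m}{1+\kappa\tan\alpha_m}.
\]
The logarithm of the product of these factors over one period is less than $1$. It equals
\[
2\operatorname{artanh}(\kappa\tan2\alpha)-4\operatorname{artanh}(\kappa\tan\alpha)\ \ge\ 2\kappa(\tan2\alpha-2\tan\alpha)\ \ge\ 4\kappa\alpha^3 .
\]
This is the only place where $\kappa>0$ is needed.

Given $A_0>1$, take the fewest periods for which $A=\prod_{m\le\ell}G_m'(0)\ge A_0$. Then $A$ is rational, $A\le3A_0$, and $\ell=O(1/\kappa)$ for fixed $A_0$ and $\alpha$. Every partial product $\Pi_m=\prod_{l<m}G_l'(0)$ is at most $A$.

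Let $\eta=\eta_0/\ell$, where $\eta_0$ is rational and $A\eta_0$ is small. For $|e_1|\le\eta$, induction on $m$ gives
\begin{equation}\label{eq:amp}
\frac{de_m}{de_1}=\Pi_m\,e^{O(A\eta_0)},\qquad|e_m|\le2A\eta .
\end{equation}
Indeed, the second bound for earlier indices changes each of at most $\ell$ terms $\log G_l'$ by $O(A\eta)$. This proves the first bound, and integrating it gives the second.

It follows that $\sum_m|\beta_m-\alpha_m|=O(A\eta_0)$. Also $\chi=\sum_m\beta_m=:X(e_1)$ satisfies $X(0)=0$ and $X'=O(A\ell)$.

\emph{Step 3: Closing the loop.} The one remaining internal equation is the balance at $v$:
\[
e_1=-\eta\,p\big(\theta,X(e_1)\big).
\]
Since $|p|\le1$, every regular state has $|e_1|\le\eta$, so Step 2 applies to it. The right side maps $[-\eta,\eta]$ into itself with Lipschitz constant $O(A\eta_0)<1$. Hence there is exactly one regular state, and it is smooth and periodic in $\theta$.

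In this state $\chi$ and $d\chi/d\theta$ are $O(A\eta_0)$. The phases along the path are within $2\alpha+O(A\eta_0)\le\eps/2$ of $\theta_g$. The characteristic is
\[
H=f(-\alpha_\ell)-e_{\ell+1}+\eta\tilde p-P_g ,
\]
where in this step the susceptances and injections of the ladder have been multiplied by $\eta$, which leaves \eqref{eq:ladder} unchanged. By \eqref{eq:amp},
\[
\frac{H'(\theta)}{A\eta}=\partial_\theta p(\theta,0)+O(A\eta_0)+O(1/A).
\]

Choose $A_0$ large and then $\eta_0$ small, both independently of $\kappa$. Multiply all susceptances and injections of the one-port by $\Lambda/(A\eta)$. By \eqref{eq:approx} we then have $|H'-h'|\le\delta/10$. Choose a rational $P_g$ with $|H(0)-h(0)|\le\delta/10$. Integrating over $[-\pi,\pi]$ proves (i).

The inequalities \eqref{eq:signs} persist at $\chi=O(A\eta_0)$, and the path contributes a Laplacian grounded at $g$. This proves (ii). Property (iii) holds by construction.

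After scaling, the ladder susceptances are $\Lambda/A$ and $t\Lambda/A$, which are bounded above and below uniformly in $\kappa$. The $\ell$ lines of the path have susceptance $\Lambda\ell/(A\eta_0)$, which is of order $\ell$. Every bus reaches the slack through $g$ and PQ bus $1$. This proves (iv). \hfill$\square$

\subsection{Proof of Theorem \ref{thm:newton}}\label{app:newton}

Scale the admittances so that $1\le Y_{ij}\le W$. After moving constants into $P_i$, the equations read
\begin{equation}\label{eq:F}
F_i(\theta):=\sum_jf_{ij}(\theta_{ij})-P_i=0,\qquad f_{ij}(x)=Y_{ij}\sin(x-\psi_{ij}).
\end{equation}
If $\|P\|_\infty>nW$ there is no solution. So we may assume $\|F(0)\|_\infty\le2nW$.

Outside $[-\gamma_{ij},\gamma_{ij}]$, replace $f_{ij}$ by its tangent lines at the endpoints. Then $1/K\le f_{ij}'\le W$, and $\log f_{ij}'$ is $K$-Lipschitz on $\mathbb R$. For $\tau\ge0$ put
\[
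F^\tau_i(\theta)=F_i(\theta)+\tau\sinh\theta_i .
\]
The new term acts as one more link from $i$ to the slack. Its derivative also has a $K$-Lipschitz logarithm, because $K\ge1$.

The Jacobian $J^\tau$ is a grounded Laplacian, and so is its average along any segment. This gives the comparison principle
\begin{equation}\label{eq:compare}
F^\tau(\theta)\le F^\tau(\theta')\ \Longrightarrow\ \theta\le\theta'.
\end{equation}
In particular, each $F^\tau$ has at most one zero, which proves uniqueness.

We measure progress by
\[
\nu(\theta,\tau)=\big\|J^\tau(\theta)^{-1}\,|F^\tau(\theta)|\,\big\|_\infty ,
\]
where the absolute value is taken entrywise. This number bounds the length of the Newton step. By Lemma~\ref{lem:newton} below, if $K\nu\le0.1$ then a Newton step gives $K\nu\le0.03$. Further steps converge quadratically to a zero of $F^\tau$, which lies within $2\nu$ of the starting point.

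\emph{A bound on the inverse.} Let $q=1/(2nKW)$ and $u_i=1-q^{k}$, where $k$ is the distance from $i$ to the slack. Bus $i$ has a neighbor at distance $k-1$ and at most $n$ neighbors at distance $k+1$. So
\[
(J^0u)_i\ge q^{k-1}(1-q)(1/K-nWq)\ge q^D/2 .
\]
Hence $\|(J^0)^{-1}\|_\infty\le M:=2q^{-D}$ at every $\theta$.

\emph{The algorithm.} Put $R=\pi D/2$ and $h=1/(20K)$. Start at $\theta=0$ and $\tau=20KnW$, where $\nu\le2nW/\tau=0.1/K$. Repeat the following steps.
\begin{enumerate}
\item Take one Newton step for $F^\tau$.
\item If $\|\theta\|_\infty>2R+1$, report that no solution exists.
\item If $\tau Me^{2R+1}>h$, replace $\tau$ by $(1-h)\tau$. Otherwise set $\tau=0$, leave the loop, and continue with Newton steps for $F$.
\end{enumerate}

\emph{Step 3 restores $K\nu\le0.1$.} Let $\Delta=\tau\operatorname{diag}(\cosh\theta_i)$, so that $J^\tau=J^0+\Delta$. Since $J^0\mathbf1\ge0$, we have $\|(J^\tau)^{-1}\Delta\|_\infty\le1$.

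Replacing $\tau$ by $(1-h)\tau$ changes the Jacobian to $J^\tau(I-h(J^\tau)^{-1}\Delta)$. It changes the residual by at most $h\Delta\mathbf1$ entrywise, because $|\sinh|\le\cosh$. The new value of $\nu$ is thus at most $(\nu+h)/(1-h)<0.09/K$.

When $\tau$ is set to $0$, we have $\|(J^0)^{-1}\Delta\|_\infty\le h$ and $(J^0)^{-1}=(I+(J^0)^{-1}\Delta)(J^\tau)^{-1}$. The new value of $\nu$ is then at most $(1+h)\nu+h<0.09/K$.

\emph{Step 2 is correct.} A solution $\theta^*$ within the limits has $\|\theta^*\|_\infty\le R$. Then $\theta^*+R\mathbf1\ge0$, so $F^\tau(\theta^*+R\mathbf1)\ge0$. Similarly $F^\tau(\theta^*-R\mathbf1)\le0$. By \eqref{eq:compare}, the zero of $F^\tau$ has norm at most $2R$. The current iterate is within $2\nu<1$ of that zero, so Step 2 does not stop.

\emph{Running time.} The loop ends after at most
\[
2+h^{-1}\ln\big(20KnW\,Me^{2R+1}/h\big)=O\big(KD\log(2nKW)\big)
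\]
rounds. Another $O(\log\log(1/\delta))$ steps bring the iterate within $\delta$ of the unique zero $\theta^\dagger$ of the extended system. The extended and original equations agree within the limits, which gives the stated property of $\theta^\dagger$.

The logarithms of $M$, of $e^R$ and of the positive values of $\tau$ are polynomially bounded, and the bound $0.09/K$ leaves slack. So the iterates may be rounded to polynomially many bits. \hfill$\square$

\begin{lemma}\label{lem:newton}
Let $F_i(\theta)=\sum_jf_{ij}(\theta_{ij})-P_i$, where links may be directed or repeated and every bus can reach the slack. Suppose that each $f_{ij}'>0$ and each $\log f_{ij}'$ is $K$-Lipschitz. Let $\nu$ and $\nu_+$ be the values of $\|(\nabla F)^{-1}|F|\,\|_\infty$ before and after a Newton step. If $K\nu\le1/10$, then $\nu_+\le3K\nu^2$.
\end{lemma}
\begin{proof}
Let $J$ and $J'$ be the Jacobians before and after the step, with weights $a_{ij}$ and $a'_{ij}$. Put $G=(J')^{-1}\ge0$ and $r=F(\theta)$. The step is $d=-J^{-1}r$. With $u=J^{-1}|r|$ we have $|d|\le u\le\nu$ entrywise.

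For a vector $w$ with $w_0=0$, define
\begin{equation}\label{eq:gamma}
\Gamma(w)_i=\sum_ja'_{ij}w_{ij}^2=2w_i(J'w)_i-(J'w^2)_i ,
\end{equation}
where $w^2$ is the entrywise square. Since $K|d_{ij}|\le1/5$, the Lipschitz condition and Taylor's formula give
\begin{equation}\label{eq:taylor}
|a_{ij}-a'_{ij}|\le\tfrac54K|d_{ij}|\,a'_{ij},\qquad|F(\theta+d)|\le\tfrac34K\,\Gamma(d).
\end{equation}

Let $Z$ be the larger of $\|G\Gamma(d)\|_\infty$ and $\|G\Gamma(u)\|_\infty$. For $w\in\{d,u\}$, the first bound in \eqref{eq:taylor} gives
\[
G|(J'-J)w|\le\tfrac58K\,G\big(\Gamma(d)+\Gamma(w)\big)\le\tfrac54KZ .
\]
Therefore $G|r|=GJu=u+G(J-J')u\le\nu+\tfrac54KZ$. Both choices of $w$ satisfy $|Jw|=|r|$, so
\[
G|J'w|\le\nu+\tfrac52KZ .
\]
Applying $G$ to \eqref{eq:gamma} now yields
\[
G\Gamma(w)\le2\nu\,G|J'w|-w^2\le2\nu^2+5K\nu Z\le2\nu^2+Z/2 .
\]
Hence $Z\le4\nu^2$. The second bound in \eqref{eq:taylor} gives $\nu_+\le\tfrac34KZ\le3K\nu^2$.
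\end{proof}

\end{document}
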